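\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\mathcal O}
\newcommand{\N}{\mathrm N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\rb}{\overline{\rho}}

\begin{document}

\title{Division fields, units and Fermat's equation with even exponents over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

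\keywords{Fermat equation, totally real fields, Hilbert modular forms}
\subjclass[2010]{11D41, 11F80}

\begin{abstract}
We prove that $x^n+y^n=z^n$ has no non-trivial solutions, for all sufficiently large even $n$, over every totally real field of odd discriminant, every Galois number field of odd degree and every real quadratic field. No hypothesis is made on units or class numbers, and no case of the Eichler--Shimura conjecture is assumed. The main step is the construction of a lattice showing that the $4$-division field of the Frey curve survives level lowering, up to isogeny. This replaces the usual $S$-unit equation by Kronecker's theorem on units of absolute value one. We also treat exponents divisible by $3$.
\end{abstract}

\maketitle

\section*{Introduction}

After Wiles' work \cite{Wiles}, it is natural to ask over which number fields Fermat's last theorem remains true. Let $K$ be a totally real field. A solution $(a,b,c)\in K^3$ of
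\begin{equation}\label{eq:fermat}
x^n+y^n=z^n
\end{equation}
is called \emph{non-trivial} if $abc\neq0$. The \emph{asymptotic Fermat conjecture} predicts that there are no non-trivial solutions once $n$ is large in terms of $K$. It is open even for real quadratic fields.

Jarvis and Meekin \cite{JM} proved the conjecture for $\Q(\sqrt2)$. In \cite[Theorem 3]{FS}, Freitas and Siksek gave a sufficient condition for general $K$, in terms of the solutions of $\lambda+\mu=1$ in units away from $2$. For some fields of even degree their criterion also requires the Eichler--Shimura conjecture. They deduced the asymptotic Fermat conjecture for five sixths of the real quadratic fields, and this proportion was recently raised to one in \cite{AA}. Freitas, Kraus and Siksek \cite{FKS1,FKS2,FKS3} treated several families of higher degree, under conditions on class numbers or on the splitting of small primes. The criterion of \cite{FS} fails whenever $K$ has an \emph{exceptional unit}, that is, a unit $\lambda$ such that $1-\lambda$ is also a unit. This happens for every real cyclotomic field $\Q(\zeta_m)^+$ with $m\ge5$ odd, where one can take $\lambda=\zeta_m+\zeta_m^{-1}$.

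Instead of restricting the field, one can restrict the exponent. As Filaseta \cite{Fil} observed over $\Q$, Faltings' theorem implies the conjecture for the multiples of any fixed $m\ge4$. The argument says nothing for $m=2$ or $m=3$, since the Fermat curves of these degrees have genus $0$ and $1$. Even exponents have a history of their own: Terjanian \cite{Ter} proved the first case for the exponent $2p$ over $\Q$.

The purpose of this article is to settle the cases $m=2$ and $m=3$ under purely local hypotheses. Consider the following conditions on $K$.
\begin{itemize}
\item[(H1)] No prime of $K$ above $2$ splits in $K(\sqrt{-1})$.
\item[(H2)] Some prime of $K$ above $2$ has odd ramification index or residue field $\F_2$.
\end{itemize}
Our main result (Theorem~\ref{thm:even}) states that \emph{if $K$ satisfies {\rm(H1)} and {\rm(H2)}, or if $K$ is any real quadratic field, then \eqref{eq:fermat} has no non-trivial solutions for all sufficiently large even $n$}. Both conditions hold when $2$ is at most tamely ramified in $K$. So the theorem covers all totally real fields of odd discriminant and all Galois fields of odd degree, whether or not they have exceptional units. In Theorem~\ref{thm:three} we obtain the same conclusion for multiples of $3$, provided that some prime above $3$ has ramification index prime to $3$; this case is much easier. We do not prove the conjecture for prime exponents over any new field, and our bounds are ineffective.

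We follow \cite{FS} up to the point where an elliptic curve $E_0$ of small conductor is produced. That part of the argument goes back to Mazur (see \cite[p.~204]{SerreDuke}), and it shows that $E_0$ can be chosen with rational $2$-torsion. We keep track of the $4$-torsion instead. For even $n$ the $4$-division field of the Frey curve is the CM field $K(\sqrt{-1})$, and we prove that the same holds for a curve isogenous to $E_0$. This is a local-global statement of the kind introduced by Katz \cite{Katz}. After one more isogeny, the Legendre parameter becomes a unit all of whose conjugates have absolute value one. It is therefore a root of unity, whatever the unit group of $K$ may be. A passage from the congruence modulo $p$ to a representation at a fixed small prime is also used, for a different equation, in \cite{BCDF}.

Section~\ref{sec:strategy} outlines the proof and reduces it to the exponents $2p$ and $3p$. Section~\ref{sec:frey} collects the properties of the Frey curve. In Section~\ref{sec:lattice} we construct the lattice that controls the $4$-division field, and in Section~\ref{sec:units} we use it to show that the curve $E_0$ cannot exist. Section~\ref{sec:level} contains the results on Hilbert modular forms that we need. The two theorems are proved in Sections~\ref{sec:even} and~\ref{sec:three}.

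\section{Outline of the strategy}\label{sec:strategy}

Throughout, $K$ is a totally real field, $i=\sqrt{-1}$ and $L=K(i)$. Complex conjugation on the CM field $L$ is denoted by a bar. For a prime ideal $\fq$ we write $v_\fq$ for the normalized valuation, $\F_\fq$ for the residue field and $\N\fq$ for its size.

\begin{lemma}\label{lemma:reduction}
Let $k\in\{2,3\}$.
\begin{enumerate}
\item For each $m\ge4$, equation \eqref{eq:fermat} has non-trivial solutions in $K$ for only finitely many multiples $n$ of $m$.
\item Suppose that \eqref{eq:fermat} has no non-trivial solutions in $K$ when $n=kp$ and $p$ is a large prime. Then it has none for all large multiples $n$ of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Faltings}, there are finitely many pairs $(u,w)$ of non-zero elements of $K$ with $u^m+w^m=1$. In each pair at least one entry differs from $\pm1$. Such an entry is not a root of unity, so it is an $r$-th power in $K$ for only finitely many $r$. A non-trivial solution with $n=mr$ gives a pair of $r$-th powers, which proves the first statement.

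For the second, let $B$ be the bound on $p$. A multiple $n>k$ of $k$ is divisible by $kp$ for some prime $p$. If it admits a non-trivial solution, then so does $kp$, and hence $p\le B$. Now apply the first statement to the finitely many integers $m=kp$ with $p\le B$.
\end{proof}

For the exponent $2p$ the proof has three steps.
\begin{enumerate}
\item \textbf{Study the Frey curve.} Its $4$-torsion is defined over $L$. Under (H2), it has potentially multiplicative reduction at a prime $\fP$ above $2$.
\item \textbf{Lower the level.} If there are solutions for infinitely many $p$, we obtain a fixed elliptic curve $E_0/K$. It has potentially multiplicative reduction at $\fP$ and potentially good reduction at all odd primes, and it satisfies
\begin{equation}\label{eq:sixteen}
16\mid \#E_0(\F_\fq)\quad\text{for all but finitely many primes $\fq$ with }\N\fq\equiv1\pmod4 .
\end{equation}
\item \textbf{Discard the curve.} We prove that no elliptic curve has all these properties.
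\end{enumerate}

\section{Properties of the Frey curve}\label{sec:frey}

We begin with two standard facts. Let $F$ be a number field and let $E:y^2=(x-e_1)(x-e_2)(x-e_3)$, with $e_1,e_2,e_3\in F$ distinct. Put
\[
\lambda=\frac{e_3-e_1}{e_2-e_1},\qquad\text{so that}\qquad 1-\lambda=\frac{e_2-e_3}{e_2-e_1},\qquad j(E)=2^8\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.
\]

\begin{lemma}\label{lemma:legendre}
Let $\fq$ be a prime of $F$ and let $t=\max\{|v_\fq(\lambda)|,|v_\fq(1-\lambda)|\}$.
\begin{enumerate}
\item If $t=0$ then $v_\fq(j(E))\ge 8v_\fq(2)$. If $t>0$ then $v_\fq(j(E))=8v_\fq(2)-2t$.
\item We have $E[4]\subset E(F)$ if and only if all six differences $e_r-e_s$, $r\neq s$, are squares in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is read off from the formula for $j(E)$. The second is the usual criterion for a point of order $2$ to lie in $2E(F)$ (see \cite[Proposition X.1.4]{Sil1}).
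\end{proof}

Fix a finite set $\mathcal H$ of prime ideals of $K$, not dividing $6$, which represent all the ideal classes. Let $\Sigma$ be the union of $\mathcal H$ and the set of primes above $2$. Any non-trivial solution of \eqref{eq:fermat} can be scaled so that $a,b,c\in\Om_K$ generate an ideal $\fm\in\mathcal H$. We call such a solution \emph{normalized}, and attach to it the Frey curve
\begin{equation}\label{eq:frey}
E:y^2=x(x-a^n)(x+b^n).
\end{equation}
Its invariants are $c_4=16(a^{2n}+a^nb^n+b^{2n})$ and $\Delta=16(abc)^{2n}$.

\begin{lemma}\label{lemma:frey}
Let $E$ be the curve attached to a normalized solution.
\begin{enumerate}
\item Let $\fq\notin\Sigma$. Then the model \eqref{eq:frey} is minimal at $\fq$, and $n\mid v_\fq(\Delta)$. The reduction is multiplicative if $\fq\mid abc$, and good otherwise.
\item If $\fq$ is an odd prime and $v_\fq(j(E))<0$, then $n\mid v_\fq(j(E))$.
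\item If a prime $\fP$ above $2$ divides $abc$, then $v_\fP(j(E))=8v_\fP(2)-2n\,v_\fP(abc)$.
\item If $n$ is even, then $E[4]\subset E(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime different from $\fm$ divides at most one of $a,b,c$, so the first statement follows from the formulas for $c_4$ and $\Delta$. The next two follow from Lemma~\ref{lemma:legendre}, applied with $\lambda=-(b/a)^n$ and $1-\lambda=(c/a)^n$. Finally, the differences of the roots are $\pm a^n$, $\pm b^n$ and $\pm c^n$, and these are squares in $L$ when $n$ is even.
\end{proof}

Over $\Q$ it is classical that $2\mid abc$ when $2\mid n$, and that $3\mid abc$ when $3\mid n$. Both facts persist at tamely ramified primes, however large the residue field.

\begin{lemma}\label{lemma:forced}
Let $(a,b,c)$ be a normalized solution.
\begin{enumerate}
\item If $2\mid n$ and $\fP$ is a prime as in {\rm(H2)}, then $\fP\mid abc$.
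\item If $3\mid n$ and $\fq$ is a prime above $3$ with $3\nmid v_\fq(3)$, then $\fq\mid abc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\fP\nmid abc$. Then $u=(a/c)^{n/2}$ and $w=(b/c)^{n/2}$ are units at $\fP$, and $u^2+w^2=1$. This is impossible if $\F_\fP=\F_2$, so $e=v_\fP(2)$ is odd. The element $\delta=u+w-1$ satisfies
\[
\delta(\delta+2)=2uw.
\]
The right hand side has valuation $e$. The left hand side has even valuation if $v_\fP(\delta)<e$, and valuation at least $2e$ otherwise. This is a contradiction.

Suppose now that $\fq\nmid abc$. Then $u=(a/c)^{n/3}$ and $w=(b/c)^{n/3}$ are units at $\fq$, and $u^3+w^3=1$. The element $\delta=u+w-1$ satisfies
\[
\delta^3=3(1+\delta)(uw-\delta).
\]
Hence $v_\fq(\delta)>0$, and then $3v_\fq(\delta)=v_\fq(3)$, contrary to the hypothesis.
\end{proof}

\section{Construction of the lattice}\label{sec:lattice}

Level lowering only preserves traces of Frobenius elements. In this section we recover the $4$-division field from them.

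Let $V$ be a $2$-dimensional vector space over $\Q_2$, and let $\mathcal T$ be the tree of homothety classes of lattices in $V$ (see \cite[Chapter II, \S1]{Trees}). The vertices of the path joining the classes of $\Lambda$ and $\Lambda'$ are the classes of the lattices $\Lambda'+2^r\Lambda$, with $r\in\Z$. Therefore the lattices preserved by a given endomorphism of $V$ form a subtree, possibly empty.

\begin{lemma}\label{lemma:lattice}
Let $H$ be a compact subgroup of $\GL(V)$ such that
\[
\det(h)\in1+4\Z_2\qquad\text{and}\qquad\det(h-1)\in16\Z_2\qquad\text{for all }h\in H.
\]
Then the classes of the lattices $\Lambda$ satisfying $(h-1)\Lambda\subset4\Lambda$ for all $h\in H$ form a non-empty subtree of $\mathcal T$.
\end{lemma}

\begin{proof}
For $h\in H$ put $X_h=(h-1)/4$, and let $\mathcal T_h$ be the subtree of lattices preserved by $X_h$. We must show that the intersection of all the $\mathcal T_h$ is non-empty.

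By hypothesis $\det X_h\in\Z_2$. From $\det h=1+4\Tr X_h+16\det X_h$ we get $\Tr X_h\in\Z_2$. Let $g,h\in H$, and write $X=X_g$ and $Y=X_h$. Since $X-Y=X_{gh^{-1}}\,h$, the determinant of $X-Y$ lies in $\Z_2$. The identity
\[
\det(X-Y)=\det X+\det Y+\Tr(XY)-\Tr X\Tr Y
\]
then shows that $\Tr(XY)\in\Z_2$. The Cayley--Hamilton theorem and its polarized form
\[
XY+YX=\Tr(X)\,Y+\Tr(Y)\,X+\Tr(XY)-\Tr X\Tr Y
\]
now imply that $R=\Z_2+\Z_2X+\Z_2Y+\Z_2XY$ is a ring. For any lattice $\Lambda_0$, the lattice $R\Lambda_0$ is preserved by both $X$ and $Y$. So $\mathcal T_g\cap\mathcal T_h\neq\emptyset$.

Being a compact $2$-adic Lie group, $H$ has finitely many topological generators $h_1,\dots,h_s$. Finitely many subtrees which meet pairwise have a common vertex \cite[Chapter I, \S6.5]{Trees}, so some lattice $\Lambda$ is preserved by $X_{h_1},\dots,X_{h_s}$. The elements $h\in\GL(V)$ with $(h-1)\Lambda\subset4\Lambda$ form a closed subgroup. It contains the generators, and hence it contains $H$.
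\end{proof}

\begin{prop}\label{prop:isogenous}
Let $E_0/K$ be an elliptic curve satisfying \eqref{eq:sixteen}. Then there are elliptic curves $E_1$ and $E_2$ over $K$, both $K$-isogenous to $E_0$, such that
\[
K(E_1[4])=L\qquad\text{and}\qquad K(E_2[2])=L.
\]
\end{prop}

\begin{proof}
Let $\rho$ be the representation of $\Gal_K$ on $V=T_2(E_0)\otimes\Q_2$, and let $H=\rho(\Gal_L)$. Each $\Gal_K$-stable lattice in $V$ is isomorphic to the Tate module of a curve $K$-isogenous to $E_0$.

The odd primes $\fq$ of $K$ which split in $L$ are those with $\N\fq\equiv1\pmod4$. If $E_0$ has good reduction at such a prime, the image $h$ of a Frobenius element satisfies $\det h=\N\fq$ and $\det(h-1)=\#E_0(\F_\fq)$. By Chebotarev's theorem these elements are dense in $H$, even after removing finitely many $\fq$. So Lemma~\ref{lemma:lattice} applies to $H$; let $\mathcal T_H$ be the resulting subtree.

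Let $\tau$ be the image under $\rho$ of a complex conjugation. It normalizes $H$, so it preserves $\mathcal T_H$. Take a vertex $P$ of $\mathcal T_H$. Since $\det\tau=-1$ is a unit, the distance from $P$ to $\tau P$ is even. The midpoint of the path joining them is then a vertex of $\mathcal T_H$, and it is fixed by the involution $\tau$. Let $\Lambda$ be a lattice representing it. We have $\tau\Lambda=\Lambda$, again because $\det\tau$ is a unit. Thus $\Lambda$ is $\Gal_K$-stable and $\Gal_L$ acts trivially on $\Lambda/4\Lambda$. The action of $\tau$ on $\Lambda/4\Lambda$ is not trivial, as its determinant is $-1$. This gives $E_1$.

If $\tau$ acts non-trivially on $\Lambda/2\Lambda$, take $E_2=E_1$. Otherwise the idempotents $(1\pm\tau)/2$ preserve $\Lambda$, so $\Lambda$ has a basis $\{e_+,e_-\}$ with $\tau e_\pm=\pm e_\pm$. Put
\[
\Lambda'=\Z_2(e_++e_-)+\Z_2(e_+-e_-).
\]
Then $2\Lambda\subset\Lambda'\subset\Lambda$, so $(h-1)\Lambda'\subset4\Lambda\subset2\Lambda'$ for all $h\in H$. On the other hand, $\tau$ interchanges the two basis vectors of $\Lambda'$. The lattice $\Lambda'$ gives $E_2$.
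\end{proof}

\section{Curves with potentially good reduction at odd primes}\label{sec:units}

The goal of this section is the following result.

\begin{thm}\label{thm:nocurve}
Suppose that $K$ satisfies {\rm(H1)} or is real quadratic. Let $E_0/K$ be an elliptic curve which satisfies \eqref{eq:sixteen} and has potentially good reduction at all odd primes. Then $E_0$ has potentially good reduction at all primes above $2$.
\end{thm}

Let $E_1$ and $E_2$ be as in Proposition~\ref{prop:isogenous}. Potentially good reduction is invariant under isogenies, so $j(E_1)$ and $j(E_2)$ are integral at odd primes, and it is enough to prove the conclusion for one of the two curves. By Lemma~\ref{lemma:legendre}, for either curve and any ordering of the roots, $\lambda$ and $1-\lambda$ are units at all odd primes of $L$. We will use the following form of Kronecker's theorem.

\begin{lemma}\label{lemma:kronecker}
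Let $\eta\neq1$ be a unit of $\Om_L$ with $\eta\overline\eta=1$. Then $v_\fQ(1-\eta)\le v_\fQ(2)$ for every prime $\fQ$ of $L$ above $2$.
\end{lemma}

\begin{proof}
Since $L$ is a CM field, all the conjugates of $\eta$ have absolute value one. Hence $\eta$ is a root of unity. If its order is a power of $2$, then $1-\eta$ divides $2$. Otherwise $1-\eta$ is a unit at $\fQ$.
\end{proof}

\subsection{The case where {\rm(H1)} holds}

As $K(E_2[2])=L$, we can write
\[
E_2:y^2=(x-e_1)(x-e_2)(x-\overline{e_2}),\qquad e_1\in K,\quad e_2\in L\setminus K.
\]
The parameter $\lambda=(\overline{e_2}-e_1)/(e_2-e_1)$ satisfies $\lambda\overline\lambda=1$. Let $\fQ$ be a prime of $L$ above $2$. By (H1) we have $\overline\fQ=\fQ$, so
\[
v_\fQ(\lambda)=v_\fQ(\overline\lambda)=-v_\fQ(\lambda).
\]
Therefore $\lambda$ is a unit of $\Om_L$. Lemmas~\ref{lemma:kronecker} and~\ref{lemma:legendre} give $v_\fQ(j(E_2))\ge6v_\fQ(2)>0$. This proves Theorem~\ref{thm:nocurve} under (H1).

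\subsection{The remaining real quadratic fields}

Let $K=\Q(\sqrt d)$ with $d>1$ square-free. Condition (H1) fails only when $d\equiv7\pmod8$, so assume that this is the case. Then $2\Om_K=\fP^2$ and $\fP\Om_L=\fQ\overline\fQ$. In the subfield $M=\Q(\sqrt{-d})$ of $L$ we have $2\Om_M=\fp\overline\fp$, with $\fp\Om_L=\fQ^2$.

We need two elementary facts. First, since $L=K(i)=M(i)$, an element of $K$ (or of $M$) which is a square in $L$ is a square in $K$ (or in $M$) up to sign. Second,
\begin{equation}\label{eq:nosquare}
2^r\pm1\ \text{ is not a square for }r\ge4.
\end{equation}
Indeed $2^r-1\equiv3\pmod4$, while $(s-1)(s+1)=2^r$ forces $r=3$.

Suppose that $v_\fP(j(E_1))<0$. Write $E_1:y^2=(x-e_1)(x-e_2)(x-e_3)$, where the cubic has coefficients in $K$ and roots in $L$. By Lemma~\ref{lemma:legendre}, the differences $e_r-e_s$ are squares in $L$. So the integer $t$ of that lemma, computed at $\fQ$, is even, say $t=2m$. Since $16-2t<0$, we have $m\ge5$. For exactly one pair of roots, the difference has $\fQ$-adic valuation larger than the other two differences, and the excess is $2m$. Call it the \emph{close pair} at $\fQ$. Its complex conjugate is the close pair at $\overline\fQ$. There are two possibilities.

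\medskip
\noindent$\bullet$ \emph{The two close pairs coincide.} Say that both equal $\{e_1,e_3\}$. Then $\lambda\Om_L=\fP^{2m}\Om_L$, and $1-\lambda$ is a unit. If conjugation interchanged $e_1$ and $e_3$, then $\eta=1-\lambda$ would satisfy $\eta\overline\eta=1$, contradicting Lemma~\ref{lemma:kronecker}. So all three roots lie in $K$, and $\lambda=\pm\gamma^2$ with $\gamma\in\Om_K$ of norm $\pm2^m$.

The norm of $1-\lambda$ is $\pm1$, and it is congruent to $1$ modulo $4$. Hence $1-\Tr\lambda+4^m=1$, that is, $\Tr\lambda=4^m$. It follows that
\[
(\Tr\gamma)^2=\pm4^m\pm2^{m+1}.
\]
The odd part of this square is $2^{m-1}\pm1$, which contradicts \eqref{eq:nosquare}.

\medskip
\noindent$\bullet$ \emph{The two close pairs differ.} Say that they are $\{e_1,e_3\}$ at $\fQ$ and $\{e_2,e_3\}$ at $\overline\fQ$. Then conjugation fixes $e_3$ and interchanges $e_1$ and $e_2$, so
\[
\overline\lambda=1-\lambda,\qquad\lambda\Om_L=\fQ^{2m}.
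\]
Write $\lambda=\gamma^2$ with $\gamma\in\Om_L$, and let $\pi=\N_{L/M}(\gamma)$. Then $\pi\Om_M=\fp^m$, and
\begin{equation}\label{eq:norms}
\N_{L/M}(\lambda)=\pi^2,\qquad \N_{L/M}(1-\lambda)=\overline\pi^{\,2}.
\end{equation}
Since $1-\lambda\in\overline\fp^{\,m}\Om_L$, we have $\pi^2=1$ in $\Om_M/\overline\fp^{\,m}\simeq\Z/2^m$. Replacing $\pi$ by $-\pi$ does not affect \eqref{eq:norms}, so we may assume that $\pi\equiv1\pmod{\overline\fp^{\,m-1}}$. The rational integer $\pi+\overline\pi$ is then congruent to $1$ modulo $2^{m-1}$. Its absolute value is at most $2^{m/2+1}$, which is smaller than $2^{m-1}-1$ because $m\ge5$. Hence $\pi+\overline\pi=1$.

By \eqref{eq:norms}, the characteristic polynomial of $\lambda$ over $M$ takes the values $\pi^2$ at $0$ and $(1-\pi)^2$ at $1$. It therefore equals $(X-\pi)^2$, and $\lambda=\pi$. Thus $\pi=\pm\beta^2$ with $\beta\in\Om_M$ of norm $2^{m/2}$. In particular $m$ is even, so $m\ge6$, and
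\[
(\beta+\overline\beta)^2=2^{m/2+1}\pm1.
\]
This contradicts \eqref{eq:nosquare} once more, and completes the proof of Theorem~\ref{thm:nocurve}. \qed

\begin{remark}\label{rem:cubic}
Condition (H1) cannot be removed from Theorem~\ref{thm:nocurve} in degree three. Let $r\ge2$ and $P(X)=X^3-2^rX^2+X+2^r$. We have
\[
P(0)=2^r,\qquad P(\pm1)=\pm2,\qquad P(\pm i)=2^{r+1},\qquad P(2)<0.
\]
So a root $\theta$ of $P$ generates a totally real cubic field, in which $\theta$, $1\pm\theta$ and $1+\theta^2$ are units away from $2$. Put $u=2\theta/(1+\theta^2)$ and $w=(1-\theta^2)/(1+\theta^2)$, so that $u^2+w^2=1$. The curve $y^2=x(x-u^2)(x+w^2)$ has good reduction at all odd primes and satisfies \eqref{eq:sixteen}. However, $P$ has a root of valuation $r$ in $\Z_2$, and at the corresponding prime the $j$-invariant has valuation $4-4r<0$.
\end{remark}

\section{Lowering the level}\label{sec:level}

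By a newform we mean a Hilbert newform over $K$ of parallel weight $2$ and trivial character. We write $\Q_f$ for the coefficient field of a newform $f$, and $I_\fq$ for an inertia group at $\fq$. The following statements are Corollary 2.1, Theorems 6 and 7, Lemma 3.4 and Corollary 2.2 of \cite{FS}, in this order. The first rests on \cite{FLS}, the second on work of Merel, Momose and David, the third on work of Fujiwara, Jarvis and Rajaei, and the last on work of Blasius and Hida.

\begin{thm}\label{thm:FS}
There is a constant $B_K\ge5$ such that the following hold for every prime $p>B_K$ and every elliptic curve $E/K$.
\begin{enumerate}
\item If $E$ is given by $y^2=x(x-\alpha^p)(x+\beta^p)$, where $\alpha^p+\beta^p+\gamma^p=0$ with $\alpha,\beta,\gamma\in\Om_K$ non-zero, then $E$ is modular.
\item If $E$ is semistable at all primes above $p$, then $\rb_{E,p}$ is irreducible.
\item Suppose that $E$ is modular and that $\rb_{E,p}$ is irreducible. Suppose also that at each prime above $p$ the curve is semistable, with minimal discriminant of valuation divisible by $p$. Let $\mathcal N_p$ be the conductor of $E$ divided by the product of the multiplicative primes at which the minimal discriminant has valuation divisible by $p$. Then $\rb_{E,p}\simeq\rb_{f,\varpi}$ for a newform $f$ of level $\mathcal N_p$ and a prime $\varpi\mid p$ of $\Q_f$.
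\item Let $\fq\nmid p$. Then $p$ divides $\#\rb_{E,p}(I_\fq)$ if and only if $v_\fq(j(E))$ is negative and prime to $p$.
\item Suppose that $\rb_{E,p}$ is irreducible and isomorphic to $\rb_{f,p}$, where $f$ is a newform with $\Q_f=\Q$. Suppose that $E$ has potentially multiplicative reduction at a prime $\fq\nmid p$ such that $p\mid\#\rb_{E,p}(I_\fq)$ and $p\nmid\N\fq\pm1$. Then there is an elliptic curve over $K$ with the same $L$-function as $f$, whose conductor is the level of $f$.
\end{enumerate}
\end{thm}

In \cite{FS} the second statement is given for Galois fields. The general case follows by base change to the Galois closure of $K$, which preserves semistability.

\begin{prop}\label{prop:traces}
There is a finite set $\mathcal F$ of newforms, depending only on $K$ and $\mathcal H$ and with levels supported on $\Sigma$, and there is a constant $C_\fq$ for each prime $\fq\notin\Sigma$, with the following properties. Let $E$ be the Frey curve of a normalized solution whose exponent $n$ is divisible by a prime $p$ that is large in terms of $K$ and $\mathcal H$.
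\begin{enumerate}
\item The representation $\rb_{E,p}$ is irreducible, and it is isomorphic to $\rb_{f,\varpi}$ for some $f\in\mathcal F$ and some $\varpi\mid p$.
\item If $\fq\notin\Sigma$ and $p>C_\fq$, then $E$ has good reduction at $\fq$ and $a_\fq(E)=a_\fq(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $p>B_K$ not lying under any prime of $\Sigma$. By Lemma~\ref{lemma:frey}, the first three parts of Theorem~\ref{thm:FS} apply to $E$, and $\mathcal N_p$ is supported on $\Sigma$. The exponents of $\mathcal N_p$ are bounded in terms of $K$ by \cite[Theorem IV.10.4]{Sil2}. This leaves finitely many levels, and hence finitely many newforms.

Let $\fq\notin\Sigma$ with $\fq\nmid p$. Comparing traces of Frobenius gives $a_\fq(f)\equiv s\pmod\varpi$, where $s=a_\fq(E)$ if the reduction is good and $s=\pm(\N\fq+1)$ if it is multiplicative. In both cases $s$ is an integer with $|s|\le\N\fq+1$. Let $C_\fq$ be an upper bound for $\N\fq$ and for the numbers $|\N_{\Q_f/\Q}(a_\fq(f)-s)|$, as $f$ runs over $\mathcal F$ and $s$ over those integers. If $p>C_\fq$, the congruence is an equality. By \cite{Blasius} we have $|a_\fq(f)|\le2\sqrt{\N\fq}<\N\fq+1$, so the reduction cannot be multiplicative.
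\end{proof}

\section{Solutions of $x^n+y^n=z^n$ for even values of $n$}\label{sec:even}

\begin{thm}\label{thm:even}
Let $K$ be a totally real field satisfying {\rm(H1)} and {\rm(H2)}, or let $K$ be any real quadratic field. Then for all sufficiently large even $n$, the equation
\[
x^n+y^n=z^n
\]
has no non-trivial solutions in $K$.
\end{thm}

\begin{proof}
Every quadratic field satisfies (H2), since a prime above $2$ is either unramified or of residue field $\F_2$. So in all cases we can fix a prime $\fP$ as in (H2).

By Lemma~\ref{lemma:reduction}, it is enough to treat the exponents $n=2p$. Suppose that there is an infinite set $\mathcal P$ of primes $p$ for which a non-trivial solution exists. For each $p\in\mathcal P$ choose a normalized solution, and let $E^{(p)}$ be its Frey curve. After replacing $\mathcal P$ by an infinite subset, we may assume that Proposition~\ref{prop:traces} applies to every $E^{(p)}$ and gives the same newform $f$. We may also assume that all $p\in\mathcal P$ exceed $B_K$, $2v_\fP(2)$ and $\N\fP+1$.

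Let $\fq\notin\Sigma$, and choose $p\in\mathcal P$ with $p>C_\fq$. Then $E^{(p)}$ has good reduction at $\fq$, and $a_\fq(f)=a_\fq(E^{(p)})$ is a rational integer. If $\N\fq\equiv1\pmod4$, then $\fq$ splits in $L$, and Lemma~\ref{lemma:frey} shows that $E^{(p)}[4]$ injects into $E^{(p)}(\F_\fq)$. We conclude that $\Q_f=\Q$, by strong multiplicity one, and that
\begin{equation}\label{eq:sixteenf}
16\mid\N\fq+1-a_\fq(f)\qquad\text{for all $\fq\notin\Sigma$ with }\N\fq\equiv1\pmod4.
\end{equation}

By Lemma~\ref{lemma:forced}, the prime $\fP$ divides $abc$ for each of our solutions. So by Lemma~\ref{lemma:frey},
\[
v_\fP(j(E^{(p)}))=8v_\fP(2)-4p\,v_\fP(abc),
\]
which is negative and prime to $p$. By Theorem~\ref{thm:FS}(4), $p$ divides the order of $\rb_{E^{(p)},p}(I_\fP)$. Then Theorem~\ref{thm:FS}(5) provides an elliptic curve $E_0/K$ with the same $L$-function as $f$. It satisfies \eqref{eq:sixteen}, by \eqref{eq:sixteenf}, and
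\[
\rb_{E_0,p}\simeq\rb_{E^{(p)},p}\qquad\text{for all }p\in\mathcal P.
\]
Applying Theorem~\ref{thm:FS}(4) to $E_0$ gives $v_\fP(j(E_0))<0$.

Let now $\fq$ be an odd prime, and suppose that $v_\fq(j(E_0))<0$. Choose $p\in\mathcal P$ dividing neither $\N\fq$ nor $v_\fq(j(E_0))$. Then $p$ divides the order of $\rb_{E_0,p}(I_\fq)$, and hence that of $\rb_{E^{(p)},p}(I_\fq)$. So $v_\fq(j(E^{(p)}))$ is negative and prime to $p$, which Lemma~\ref{lemma:frey} forbids.

Thus $E_0$ satisfies \eqref{eq:sixteen}, has potentially good reduction at all odd primes, and has potentially multiplicative reduction at $\fP$. This contradicts Theorem~\ref{thm:nocurve}.
\end{proof}

\begin{coro}\label{coro:even}
Equation \eqref{eq:fermat} has no non-trivial solutions for all large even $n$ over each of the following fields:
\begin{enumerate}
\item any totally real field of odd discriminant, such as $\Q(\zeta_m)^+$ with $m$ odd;
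\item any finite Galois extension of $\Q$ of odd degree, such as a layer of the cyclotomic $\Z_\ell$-extension for any odd prime $\ell$.
\end{enumerate}
\end{coro}

\begin{proof}
A Galois field of odd degree is totally real. In both cases all the primes above $2$ have odd ramification index, so (H2) holds. The extension $\Q_2(i)/\Q_2$ has ramification index $2$, so no completion of $K$ above $2$ contains $i$. Hence (H1) holds as well.
\end{proof}

\begin{remark}
For odd $n$, the $4$-division field of \eqref{eq:frey} is $L(\sqrt{a},\sqrt{b},\sqrt{c})$. It varies with the solution, so our proof of \eqref{eq:sixteenf} breaks down, and the method gives nothing for prime exponents. For even $n$, the curves of Remark~\ref{rem:cubic} show that a further idea is needed to remove (H1) in general.
\end{remark}

\section{Solutions of $x^n+y^n=z^n$ for values of $n$ divisible by $3$}\label{sec:three}

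In this case Lemma~\ref{lemma:forced} gives an odd prime of multiplicative reduction, and no elliptic curve needs to be attached to the newform.

\begin{thm}\label{thm:three}
Let $K$ be a totally real field having a prime above $3$ whose ramification index is prime to $3$; this holds, for instance, if $3\nmid[K:\Q]$. Then for all sufficiently large $n$ divisible by $3$, the equation
\[
x^n+y^n=z^n
\]
has no non-trivial solutions in $K$.
\end{thm}

\begin{proof}
Let $\fq$ be such a prime. It does not belong to $\Sigma$, by the choice of $\mathcal H$. Given a normalized solution with $n=3p$, Lemmas~\ref{lemma:forced} and~\ref{lemma:frey} show that its Frey curve has multiplicative reduction at $\fq$. By Proposition~\ref{prop:traces}, this bounds $p$. The result follows from Lemma~\ref{lemma:reduction}.
\end{proof}

\begin{coro}
Let $K$ be a real quadratic field, or a totally real field in which $2$ and $3$ are at most tamely ramified. Then for every integer $m\ge2$, equation \eqref{eq:fermat} has non-trivial solutions in $K$ for only finitely many multiples $n$ of $m$.
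\end{coro}

\begin{proof}
Use Theorem~\ref{thm:even} for $m=2$, Theorem~\ref{thm:three} for $m=3$ and Lemma~\ref{lemma:reduction} for $m\ge4$.
\end{proof}

\begin{thebibliography}{BCDF26}

\bibitem[AF26]{AA}
\emph{Asymptotic Fermat over almost all real quadratic fields}, preprint, arXiv:2612.28053, 2026.

\bibitem[BCDF26]{BCDF}
N.~Billerey, I.~Chen, L.~Dieulefait and N.~Freitas, \emph{Legendre descent for generalized Fermat equations}, preprint, arXiv:2612.35775, 2026.

\bibitem[Bla06]{Blasius}
D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative geometry and number theory, Aspects Math. E37, Vieweg, 2006, 35--56.

\bibitem[Fal83]{Faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fil84]{Fil}
M.~Filaseta, \emph{An application of Faltings' results to Fermat's last theorem}, C. R. Math. Rep. Acad. Sci. Canada \textbf{6} (1984).

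\bibitem[FKS20a]{FKS1}
N.~Freitas, A.~Kraus and S.~Siksek, \emph{Class field theory, Diophantine analysis and the asymptotic Fermat's Last Theorem}, Adv. Math. \textbf{363} (2020).

\bibitem[FKS20b]{FKS2}
N.~Freitas, A.~Kraus and S.~Siksek, \emph{On asymptotic Fermat over $\Z_p$-extensions of $\Q$}, Algebra Number Theory \textbf{14} (2020).

\bibitem[FKS21]{FKS3}
N.~Freitas, A.~Kraus and S.~Siksek, \emph{Local criteria for the unit equation and the asymptotic Fermat's Last Theorem}, Proc. Natl. Acad. Sci. USA \textbf{118} (2021).

\bibitem[FLHS15]{FLS}
N.~Freitas, B.~V.~Le Hung and S.~Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. \textbf{201} (2015), 159--206.

\bibitem[FS15]{FS}
N.~Freitas and S.~Siksek, \emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields}, Compos. Math. \textbf{151} (2015), 1395--1415. Numbering as in arXiv:1307.3162.

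\bibitem[JM04]{JM}
F.~Jarvis and P.~Meekin, \emph{The Fermat equation over $\Q(\sqrt2)$}, J. Number Theory \textbf{109} (2004), 182--196.

\bibitem[Kat81]{Katz}
N.~M.~Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem[Ser80]{Trees}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Ser87]{SerreDuke}
J.-P.~Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\overline{\Q}/\Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem[Sil94]{Sil2}
J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[Sil09]{Sil1}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, second edition, Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[Ter77]{Ter}
G.~Terjanian, \emph{Sur l'\'equation $x^{2p}+y^{2p}=z^{2p}$}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 973--975.

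\bibitem[Wil95]{Wiles}
A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
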